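\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hess}{Hess}

\title{Closed orbits of Morse--Smale flows in a given homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1985, Yano asked how many closed orbits a nonsingular Morse--Smale flow needs in order to represent a given homotopy class of vector fields on a three-manifold. The answer was known for the three-sphere, and we find it for all integral homology spheres. We also show that on any closed oriented three-manifold a change of Hopf invariant costs at most two closed orbits, that this bound is sharp, and that in higher dimensions any change of homotopy class costs at most two.
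\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented manifold of dimension at least three, and write $\Vect(M)$ for the set of homotopy classes of nowhere vanishing vector fields on $M$. Such a field is \emph{Morse--Smale} if its nonwandering set consists of finitely many hyperbolic closed orbits whose stable and unstable manifolds meet transversely. These invariant manifolds need not be orientable. Asimov~\cite{as1,as2} proved that every class in $\Vect(M)$ contains a Morse--Smale field when $\dim M\ge4$. In dimension three, Morgan~\cite{morgan} showed that many manifolds carry no such field. Wilson~\cite{wilson2} found one in every class on $S^3$, and Yano~\cite{yano} determined the classes that contain one on graph manifolds without $S^1\times S^2$ summands.

For $\rho\in\Vect(M)$, let $n(M,\rho)$ be the least number of closed orbits of a Morse--Smale field in $\rho$, or $\infty$ if there is no such field. Let $m(M)$ be the minimum of these numbers and let $n(M)$ be the supremum of the finite ones. Yano~\cite[Remark 5.2]{yano} posed the problem of determining $n(Y)$ for a three-manifold $Y$, and of finding how $n(Y,\rho)$ depends on $\rho$; see also~\cite{sahamie}. On $S^3$, Dufraine~\cite{duf1} represented every class with at most four orbits, and Yu~\cite{yu} obtained the optimal number $n(S^3)=3$. For other manifolds we know only of upper bounds, due to Dufraine~\cite{duf2} and Sahamie~\cite{sahamie}.

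Our first goal is to solve Yano's problem for integral homology spheres. A homology sphere with a Morse--Smale field is a graph manifold: the JSJ pieces of each prime summand are Seifert fibered. For a summand other than $S^3$ these fibrations are unique up to isotopy~\cite{wald,en}.

\begin{theorem}\label{thm:main}
Let $Y\ne S^3$ be an integral homology sphere which is a graph manifold. Suppose that $Y$ has $r$ prime summands and that their Seifert pieces have $\ell$ exceptional fibers in total, $\ell_2$ of which have order two. Then
\[
m(Y)=2\ell-\ell_2-3r+1,\qquad n(Y)=2\ell-\ell_2-3r+2 .
\]
Every $\rho\in\Vect(Y)$ contains a Morse--Smale field, and $n(Y,\rho)=n(Y)$ for all but finitely many $\rho$.
\end{theorem}

The proof describes the flows that give the finitely many exceptions. For Seifert homology spheres we list their Hopf invariants in Proposition~\ref{prop:seifert}. On the Poincar\'e sphere, for example, four classes can be represented with three orbits, and every other class needs exactly four.

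On a general three-manifold, a class $\rho$ has an underlying spin-c structure, which is its homotopy class over the complement of a ball. Classes with the same spin-c structure differ by a relative Hopf invariant. These two parts of $\rho$ affect $n(Y,\rho)$ very differently.

\begin{theorem}\label{thm:hopf}
The following statements hold for closed, connected, oriented three-manifolds $Y$.
\begin{enumerate}
\item[(a)] If $\rho,\rho'\in\Vect(Y)$ have the same spin-c structure, then $n(Y,\rho')\le n(Y,\rho)+2$.
\item[(b)] There is a lens space with a spin-c structure that contains a class with $n(Y,\rho)=2$ and infinitely many classes with $n(Y,\rho')=4$.
\item[(c)] For every $j$ there is a connected sum of lens spaces with $m(Y)+j<n(Y)<\infty$.
\end{enumerate}
\end{theorem}

We do not compute $n(Y)$ for every graph manifold, and part (c) shows that the relation $n(Y)=m(Y)+1$ fails in general. For Seifert manifolds we obtain the correct growth in the genus $g$ of the base, which is $2g$ rather than the $4g$ of~\cite{sahamie}.

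\begin{corollary}\label{cor:seifert}
Let $Y$ be Seifert fibered over an oriented surface of genus $g\ge1$ with $k$ exceptional fibers. Then $2g+1\le n(Y,\rho)\le 2g+4k+4$ for every $\rho\in\Vect(Y)$.
\end{corollary}

Theorem~\ref{thm:hopf}(c) has no analogue in higher dimensions, where we get a uniform version of Asimov's theorem.

\begin{theorem}\label{thm:high}
If $\dim M\ge 4$, then $n(M,\rho)\le m(M)+2$ for every $\rho\in\Vect(M)$.
\end{theorem}

We compute homotopy classes from the framed link along which two vector fields are opposite. This relative Pontryagin--Thom argument was applied to Morse--Smale flows by Dufraine~\cite{duf1,duf2}. It was applied to gradings in Floer homology by Ramos~\cite[\S3.3]{ramos}, who also reads the framing from the stable and unstable directions of a gradient-like field. Proposition~\ref{prop:double} is a local version of Yu's three-orbit flows, and Lemma~\ref{lem:plug} uses half of a Wilson plug~\cite{wilson1}. The lower bounds rest on the round handle analysis of Morgan~\cite{morgan} and Wada~\cite{wada}. Chen and Yu~\cite{chenyu} and Pochinka and Shubin~\cite{ps} have used that analysis to classify links of closed orbits and flows with three orbits.

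Here is the plan of the paper. In Section~\ref{sec:round}, we restate the problem in terms of functions with critical circles, compute their homotopy classes and prove Theorem~\ref{thm:high}. In Section~\ref{sec:hopf}, we show how to change the Hopf invariant, which gives the upper bounds in dimension three. Section~\ref{sec:lower} contains the lower bounds and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:hopf}.

\section{Round functions}\label{sec:round}

\subsection{Round functions and Morse--Smale fields}

A \emph{round function} is a smooth function $f:M\to\R$ whose critical set is a finite union of disjoint circles, along which the Hessian is nondegenerate in the normal directions. We write $|f|$ for the number of circles. The \emph{index} of a circle is the rank of the negative eigenbundle of the Hessian, and the circle is \emph{twisted} if this bundle is not orientable. We call $f$ \emph{oriented} if each critical circle has been given an orientation.

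A vector field $X$ is \emph{adapted} to an oriented round function $f$ if it is positively tangent to the critical circles and $df(X)<0$ elsewhere. By the Morse--Bott lemma, there is a field $T$ positively tangent to the circles with $df(T)=0$, and then $T-\nabla f$ is adapted. Adapted fields form a convex set, so they define a class $\rho(f)\in\Vect(M)$. By adding small constants near the circles, we can and will assume that distinct circles have distinct critical values.

\begin{lemma}\label{lem:energy}
Every Morse--Smale field is adapted to an oriented round function whose critical circles are its closed orbits, and every oriented round function arises in this way. Hence $n(M,\rho)$ is the least value of $|f|$ with $\rho(f)=\rho$.
\end{lemma}

\begin{proof}
The first statement is Meyer's theorem on energy functions~\cite{meyer}. For the second, choose an adapted field that is linear in Morse--Bott coordinates. The critical circles are then hyperbolic closed orbits, and they form the nonwandering set. A generic small perturbation supported away from them is still adapted, and it makes the stable and unstable manifolds transverse; compare~\cite{as1,morgan}.
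\end{proof}

\subsection{The framed link of a round function}\label{sec:pt}

Fix a nowhere vanishing field $W$ and let $\xi=TM/\R W$. A \emph{framed link} is a closed one-dimensional submanifold $L$ together with an isomorphism $\phi$ from its normal bundle to $\xi|_L$. This isomorphism orients $L$. For a generic nowhere vanishing field $X$, let $L$ be the set where $X$ is a negative multiple of $W$, and let $\phi$ be the derivative of the image of $X$ in $\xi$. The Pontryagin--Thom construction says that this identifies $\Vect(M)$ with the set of cobordism classes of framed links, and that $[W]$ corresponds to the empty link. A homotopy of $W$ transports the framings and leaves the oriented links unchanged.

Suppose that $M=Y$ has dimension three. Then $[L]\in H_1(Y)$ is the difference between the spin-c structures of $X$ and $W$. If $L$ has a Seifert surface over which $\xi$ is trivialized, then $\phi$ becomes an ordinary framing, with some total self-linking number $k$. In that case $L$ is framed cobordant to a small unknot with self-linking number $k$, and we denote the resulting class by $[W]+k$. These classes exhaust the spin-c structure of $W$, and they are distinct when $H_1(Y)$ is finite. On a homology sphere they are distinguished by Gompf's invariant, so orientation-preserving diffeomorphisms act trivially on $\Vect(Y)$. See~\cite[\S4]{gompf} for these facts.

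We call $W$ a \emph{reference field} for $f$ if $df(W)\le0$ everywhere, $df(W)=0$ near the critical circles, and $W$ is tangent to those circles. A critical circle is \emph{reversed} if its orientation is opposite to $W$. There is always a reference field with no reversed circle: take $T-\psi\nabla f$, where $\psi\ge0$ vanishes exactly on a small closed neighborhood of the critical set.

\begin{lemma}\label{lem:link}
Let $W$ be a reference field for an oriented round function $f$. Then the framed link of $\rho(f)$ is the union of the reversed circles, with $\phi=-\Hess f$. In dimension three, a reversed circle of index $i$ is oriented in this link by $(-1)^iW$.
\end{lemma}

\begin{proof}
Let $\beta$ be a function supported where $df(W)=0$, equal to $-1$ on the reversed circles and to $1$ on the other critical circles. Then $X=\beta W-\nabla f$ is adapted. Away from the critical set we have $df(X)<0$ and $df(W)\le0$, so $X$ is not a negative multiple of $W$ there. The image of $X$ in $\xi$ is that of $-\nabla f$, whose derivative is $-\Hess f$. In dimension three, the determinant of this map has sign $(-1)^i$.
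\end{proof}

\subsection{Adding a pair of circles}

\begin{lemma}\label{lem:birth}
Let $f$ be an oriented round function and let $c$ be an oriented embedded circle in a regular level. There are a field $W$ with $[W]=\rho(f)$ and an oriented round function $f'$ with $|f'|=|f|+2$ such that the framed link of $\rho(f')$ is $c$ with some framing. If $\dim M\ge4$, every framing compatible with the orientation of $c$ occurs.
\end{lemma}

\begin{proof}
Let $d=\dim M$. Choose coordinates $(\theta,x,y)\in S^1\times\R\times\R^{d-2}$ near $c$ in which $f=x$ up to a constant, where $S^1=\R/2\pi\Z$. Let $u(x,y)$ be the standard function that equals $x$ outside a small compact set and has exactly two critical points, of indices one and two~\cite[Lemma 8.2]{milnor}. It depends on $y$ only through $y_1^2$ and $y_2^2+\dots+y_{d-2}^2$. Its critical points lie on the $x$-axis, and the negative eigenspace at the point of index one is the $y_1$-axis.

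Put $f_0=u(x,y)$ and $W_0=\partial_\theta$. If $d\ge4$, let $R_t$ be the rotation of the $(y_1,y_2)$-plane by the angle $t$, let $Z$ be its generator, and also put
\[
f_1=u(x,R_{-\theta/2}\,y),\qquad W_1=\partial_\theta+\tfrac12Z .
\]
Extend $f_q$ by $f$. Near $c$, the field $W_q$ annihilates both $f$ and $f_q$. Interpolating with a reference field for $f$ with no reversed circle, we extend $W_q$ to a reference field for both functions, and $[W_q]=\rho(f)$.

Orient $f_q$ so that only the new circle of index one is reversed. By Lemma~\ref{lem:link}, the framed link of $\rho(f_q)$ is a parallel copy of $c$. We choose the direction of $\theta$ so that it has the required orientation.

For $d\ge4$, the compatible framings form a torsor over $\pi_1SO(d-1)=\Z/2$. The fields $W_0$ and $W_1$ are homotopic relative to the reversed circle. Let $H$ be the reflection that changes the sign of $y_1$. Up to homotopy, the two framings are $-H$ and
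\[
-R_{\theta/2}HR_{-\theta/2}=-R_\theta H .
\]
They differ by one full rotation, so both framings occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We may assume that $m(M)$ is finite, as it is by~\cite{as1} whenever $\Vect(M)$ is nonempty. Choose $f$ with $|f|=m(M)$ and an adapted Morse--Smale field. By transversality, a trajectory from a circle of index $i$ to a circle of index $i'$ can exist only if $i\ge i'$. So the rearrangement argument of~\cite[\S4]{milnor} lets us assume that a regular level $N$ separates the circles of index at most one from the others.

A circle of index $i$ contributes cells of dimensions $i$ and $i+1$. The circles above $N$ have index at least two. Those below $N$ have index at least $\dim M-2\ge2$ for $-f$. Hence $N$ is connected and $\pi_1(N)\to\pi_1(M)$ is onto.

Represent $\rho$ by a framed link relative to $\rho(f)$. After band sums we may assume that this link is a single circle. Since $\dim M\ge4$, it is isotopic to a circle in $N$. Now apply Lemma~\ref{lem:birth}.
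\end{proof}

\section{Changing the Hopf invariant}\label{sec:hopf}

From now on the manifold has dimension three and is called $Y$. We refer to circles of index $0$, $1$ and $2$ as minima, saddles and maxima. This section proves Theorem~\ref{thm:hopf}(a) and Corollary~\ref{cor:seifert}.

\subsection{Doubling a minimum}

\begin{proposition}\label{prop:double}
Suppose that an oriented round function $f$ has a null-homologous minimum. Then $n(Y,\rho(f)+k)\le|f|+1$ for every $k\in\Z$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a Seifert surface for the minimum. Choose a neighborhood $V=S^1\times D^2$ of the minimum with oriented coordinates $(\theta,z)$ such that $f=|z|^2$ up to a constant, the circle is oriented by $\partial_\theta$, and the product framing is that of $\Sigma$.

Let $u$ be an even Morse function on $D^2$, equal to $|z|^2$ near the boundary, with one saddle at the origin and two minima. For an odd integer $q$, replace $f$ on $V$ by
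\[
f_q(\theta,z)=u(e^{-iq\theta/2}z).
\]
This function has two critical circles in $V$. One is the core $S$, which is now a twisted saddle. The other is a minimum $A$, which is the $(2,q)$-cable of the core. So $|f_q|=|f|+1$.

Let $Z$ generate the rotations of $D^2$. On $V$, the field $W_q=\partial_\theta+\frac q2Z$ annihilates both $f$ and $f_q$. Extend it to a reference field for both functions, with no reversed circle for $f$. We can do this continuously for all real $q$, so $[W_q]=\rho(f)$ and the bundles $\xi=TY/\R W_q$ are identified with each other. Over $V$ they are identified with $TD^2$.

A regular neighborhood of $V\cup\Sigma$ is a handlebody, so $\xi$ has a nowhere vanishing section there. On $V$ we may assume that this section is $e^{i\kappa\theta}$, for an integer $\kappa$ independent of $q$. We claim that $\kappa$ is odd. Along the core, the frame $(\partial_\theta,e^{i\kappa\theta},ie^{i\kappa\theta})$ of $TY$ extends over $\Sigma$. The obstruction in $\pi_1SO(3)$ to extending the frame $(\partial_\theta,1,i)$ is $\chi(\Sigma)$ modulo two, which is nonzero. The two frames differ by $\kappa$ full rotations, and the claim follows.

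We now apply Lemma~\ref{lem:link} to two orientations of $f_q$. First suppose that only $A$ is reversed. Its Hessian is positive definite, so its framing is homotopic to the vector field $e^{i\kappa\theta}$. The closed braid $A$ has writhe $q$ and two strands. Therefore
\begin{equation}\label{eq:odd}
\rho(f_q)=\rho(f)+(q+2\kappa).
\end{equation}
Next suppose that only $S$ is reversed. Its Hessian is homotopic to a reflection in a line that turns through the angle $q\theta/2$. So its framing is homotopic to $e^{iq\theta}e^{-i\kappa\theta}$, and
\begin{equation}\label{eq:even}
\rho(f_q)=\rho(f)+(q-\kappa).
\end{equation}
As $q$ runs over the odd integers, \eqref{eq:odd} gives every odd $k$ and \eqref{eq:even} gives every even $k$.
\end{proof}

\subsection{Creating a null-homologous minimum}

\begin{lemma}\label{lem:plug}
A Morse--Smale field $X$ with $N$ closed orbits is homotopic to one with $N+1$ closed orbits, one of which is attracting and lies in a ball.
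\end{lemma}

\begin{proof}
Choose a neighborhood $V=S^1\times D^2$ of an attracting orbit, contained in its basin, such that $X$ points inward along $\partial V$ and is positively transverse to the meridian discs. Let $D'$ be a smaller concentric disc and let $B=[0,1]\times D'\subset V$. Let $r$ be the radial coordinate and let $Z$ generate the rotations of $D^2$.

We first construct a field on $B$. Let $u(\theta,r)$ be a Morse function on the corresponding rectangle, equal to $-\theta$ near the boundary, with one minimum and one saddle. Let $\beta(\theta,r)\ge0$ be supported in the interior of the rectangle and positive on the support of $u+\theta$. Put
\[
X_B=-\nabla u+\beta Z .
\]
The linear homotopy from $X_B$ to $\partial_\theta$ has no zeros. The field $X_B$ has two hyperbolic closed orbits, an attracting orbit $A$ and a saddle $S$. Every backward trajectory that does not converge to one of them leaves $B$ through $\{0\}\times D'$. So there is a nonempty open set $\Omega\subset\{0\}\times D'$ whose trajectories converge to $A$.

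The fields on $V$ that agree with $X$ near $\partial V$ and are positively transverse to the meridian discs form a convex set. Replace $X$ by such a field that equals $\partial_\theta$ on $B$ and whose flow from $\theta=1$ to $\theta=2\pi$ carries all of $D^2$ into $\Omega$. Then replace $\partial_\theta$ by $X_B$ on $B$. Neither step changes the homotopy class.

No trajectory leaves $V$, and every trajectory that reaches $\{1\}\times D^2$ converges to $A$. In particular, the unstable manifold of $S$, apart from $S$ itself, lies in the basin of $A$. So the nonwandering set in $V$ is $A\cup S$. A small perturbation near $\partial V$ makes the stable manifold of $S$ transverse to the unstable manifolds that enter $V$. The resulting field is Morse--Smale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}(a)]
Apply Lemma~\ref{lem:plug} to a Morse--Smale field in $\rho$ with $n(Y,\rho)$ closed orbits. By Lemma~\ref{lem:energy}, we obtain an oriented round function in $\rho$ with $n(Y,\rho)+1$ circles and a null-homologous minimum. Now apply Proposition~\ref{prop:double}.
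\end{proof}

\subsection{Seifert manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
A round function with $a$ minima and $s$ saddles gives a cell structure with $a$ vertices and $a+s$ edges. So $2g\le b_1(Y)\le s+1$. There are at least two other circles, which proves the lower bound.

Let $W$ generate the circle action, and let $\alpha\in H_1(Y)$ be the difference between the spin-c structures of $\rho$ and $W$. The image of $\alpha$ in the base is a multiple of a nonseparating simple closed curve $c$. Let $T$ be the torus over $c$ and let $F_1,\dots,F_k$ be the exceptional fibers. Every element of $\Z^2$ is a sum of two primitive vectors, since $(a,b)=(1,b-1)+(a-1,1)$. So we can write
\[
\alpha=\gamma_-+\gamma_++\sum_i a_i[F_i],
\]
where $\gamma_\pm$ are simple closed curves on $T$.

Choose two parallel annuli $B_\pm$ with core $c$. Take a Morse function on the base, constant on each boundary circle of $B_\pm$, with a minimum and a saddle in $B_-$ and a maximum and a saddle in $B_+$. In the complement, give it minima at the $k$ cone points and $2g-2+k$ saddles. Its pullback is a round function with $2g+2k+2$ circles.

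Over $B_\pm$ the manifold is a product of $T$ with an interval. There we compose the function with a linear automorphism of $T$, so that its critical circles become parallel to $\gamma_\pm$. To get a reference field, we turn $W$ within the tori to the direction $\gamma_\pm$ near one end of the interval and turn it back near the other end. This field is homotopic to $W$. Reversing the two extremal circles over $B_\pm$ changes the spin-c structure by $\gamma_-+\gamma_+$, by Lemma~\ref{lem:link}.

The class $a_i[F_i]$ is represented by a simple closed curve on a level torus around $F_i$. So $k$ applications of Lemma~\ref{lem:birth} reach the spin-c structure of $\rho$ with $2g+4k+2$ circles. Theorem~\ref{thm:hopf}(a) finishes the proof.
\end{proof}

\section{The lower bounds}\label{sec:lower}

Throughout this section $H_1(Y;\Z/2)=0$, so every closed connected surface in $Y$ is orientable and separating. We describe the round functions with few critical circles and show that they represent few homotopy classes.

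\subsection{The blocks of a round function}

A component of a regular level of $f$ is a torus, since it separates $Y$ and is transverse to a nowhere vanishing field. The \emph{block} of a critical circle $K$ is the component of $f^{-1}[f(K)-\varepsilon,f(K)+\varepsilon]$ that contains $K$, for small $\varepsilon>0$. Up to product collars, $Y$ is a union of blocks glued along a tree.

The following list is due to Morgan~\cite{morgan} and Wada~\cite[Lemma 1]{wada}. We recall the argument because we need some of its details.

\begin{lemma}\label{lem:blocks}
Each block is of one of the following types.
\begin{enumerate}
\item[(0)] A solid torus, whose core $K$ is a minimum or a maximum.
\item[(1)] The product of a pair of pants with $S^1$, where $K$ is a fiber.
\item[(2)] A Seifert manifold over an annulus, where $K$ is the only exceptional fiber and has order two.
\item[(3)] A connected sum $P_1\#P_2$, where each $P_i$ is either a solid torus or a thickened torus with one lower and one upper boundary component.
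\end{enumerate}
In types (1) and (2), the function is constant on the fibers. Up to diffeomorphism and rescaling of the function, there are finitely many blocks. If $P_1$ and $P_2$ are both solid tori, then the meridional twist of either boundary component extends to a diffeomorphism of the block that preserves $f$ and is isotopic to the identity on the other component.
\end{lemma}

\begin{proof}
Let $K$ be a saddle. Cut the critical level of its block along $K$, and call the resulting surface $\Gamma$. The block and its function are determined by $\Gamma$ and by the way its boundary is attached along $K$.

Suppose that $K$ is twisted. Then $\Gamma$ has two boundary circles, each of which bounds a M\"obius band with core $K$, and gluing them together gives a torus. A disc component of $\Gamma$ would give a projective plane in $Y$. So $\Gamma$ is an annulus, and the block has type (2).

Suppose that $K$ is untwisted. Number the four boundary circles of $\Gamma$ in their cyclic order around $K$. The gluing $(12)(34)$ gives the lower boundary of the block and $(23)(41)$ gives the upper boundary. In particular $\chi(\Gamma)=0$. If $\Gamma$ has no disc component, it consists of annuli. The block is then a circle bundle over a pair of pants or over a punctured M\"obius band. The second case would give a Klein bottle, so the block has type (1).

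Otherwise we may assume that circle $1$ bounds a disc. Then $\Gamma$ is obtained by cutting the lower boundary along a trivial curve and one other curve. The circles $2$ and $4$ cannot form the whole boundary of a component. If they did, that component would close up to a surface on which $K$ is nonseparating, and the rest of $\Gamma$ would close up to a nonseparating surface in $Y$. Since the upper boundary also consists of tori, the remaining components of $\Gamma$ are one of the following:
\begin{itemize}
\item a disc bounded by $3$, and punctured tori bounded by $2$ and by $4$;
\item a punctured torus bounded by $2$ or $4$, and an annulus joining the other two circles;
\item a pair of pants bounded by $2$, $3$ and $4$.
\end{itemize}
Passing $K$ attaches a $1$-handle and a $2$-handle. Because one attaching curve is trivial, the $2$-handle can be moved off the $1$-handle and onto the other attaching curve. This exhibits the block as a sum of type (3), with zero, one and two solid tori, respectively.

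In the last case, curves parallel to the circles $2$ and $4$ sweep out annuli across the block, and twists along these annuli preserve $f$. Each annulus meets one boundary torus in a trivial curve and the other in a meridian. This proves the final statement.
\end{proof}

We call a sum of two solid tori a \emph{sum block}. Given round functions $f_1$ on $Y_1$ and $f_2$ on $Y_2$, remove the block of a maximum of $f_1$ and the block of a minimum of $f_2$. Insert a sum block between them, matching the meridians. After adding constants, we get a round function $f$ on $Y_1\#Y_2$ with
\begin{equation}\label{eq:sum}
|f|-1=(|f_1|-1)+(|f_2|-1).
\end{equation}

\subsection{Simplifying a round function}

We say that $f$ is \emph{reduced} if $|f|\ge3$, no block has type (3), and the meridian of every block of type (0) meets the fiber of the adjacent block at least twice. Here intersections are counted up to isotopy.

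\begin{lemma}\label{lem:reduce}
If $|f|\ge3$, then at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a splitting $Y=Y_1\#Y_2$, with round functions $f_i$ on $Y_i$, such that
\[
|f|-1\ge(|f_1|-1)+(|f_2|-1).
\]
If equality holds, then $f$ is obtained from $f_1$ and $f_2$ as in \eqref{eq:sum}.
\item[(ii)] There is a round function $f'$ on $Y$ with $|f'|<|f|$.
\item[(iii)] The function $f$ is reduced. In this case $Y$ is irreducible and $\pi_1(Y)$ is not cyclic.
\end{enumerate}
In cases (i) and (ii), at most two blocks of $f$ are removed. They are replaced by solid or thickened tori, and on every other block $f$ changes at most by a sign and a constant.
\end{lemma}

\begin{proof}
Suppose that there is a block $P_1\#P_2$. Its sphere splits $Y$ as $Y_1\#Y_2$, with $P_i\subset Y_i$. Extend $f$ over $P_i$ with one extremal circle if $P_i$ is a solid torus, and with no critical circle otherwise. This gives (i), with equality only for a sum block.

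Now suppose that no block has type (3). Let $U$ be a block of type (0), let $P$ be the adjacent block, and let $a$ be the intersection number of the meridian of $U$ with the fiber of $P$.

If $a=0$, then $P$ has type (1), since otherwise $P\cup U$ would contain a projective plane. So $P\cup U$ is a connected sum of two solid tori. Splitting as before gives $|f_1|+|f_2|=|f|$, which is (i) with strict inequality.

If $a=1$ and $P$ has type (2), then $P\cup U$ is a solid torus, and we replace its two circles by one. If $a=1$ and $P$ has type (1), then $P\cup U$ is a thickened torus. It separates $Y$. After changing $f$ on one side by a constant, and if necessary by a sign, we can extend it over the thickened torus without critical points. Both cases give (ii).

In the remaining case $f$ is reduced. Join each saddle block to the adjacent blocks of type (0). Each of the resulting pieces is Seifert fibered over a planar orbifold with exactly three boundary circles and cone points in total. These pieces are irreducible, with incompressible boundary and noncyclic fundamental group. This gives (iii).
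\end{proof}

Every round function has at least two circles, so $|f_i|<|f|$ in case (i). We can therefore use Lemma~\ref{lem:reduce} for induction on $|f|$.

\subsection{Homology spheres}

For a homology sphere which is a graph manifold, put $b(Y)=2\ell-\ell_2-3r$, with the notation of Theorem~\ref{thm:main}. Then $b(S^3)=0$ and $b$ is additive under connected sum. We recall from~\cite{en} that the Seifert pieces have planar bases, and that the orders of the exceptional fibers in each piece are pairwise coprime. Two round functions are \emph{equivalent} if they differ by a diffeomorphism of $Y$ and an increasing reparametrization of $\R$.

\begin{proposition}\label{prop:min}
Let $f$ be a round function on an integral homology sphere $Y$. Then $Y$ is a graph manifold and $|f|\ge b(Y)+1$. Conversely, on every homology sphere $Y\neq S^3$ which is a graph manifold, the functions with $|f|=b(Y)+1$ form a nonempty finite set of equivalence classes.
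\end{proposition}

\begin{proof}
We prove the inequality by induction on $|f|$. If $|f|=2$, then $Y=S^3$ and the inequality is strict. Cases (i) and (ii) of Lemma~\ref{lem:reduce} follow from the inductive hypothesis.

Suppose that $f$ is reduced. Merging adjacent pieces whose fibers agree, we obtain the JSJ decomposition of $Y$ with its Seifert fibrations~\cite{wald,en}. Let $t_i$ be the number of blocks of type $(i)$. The blocks form a tree, so $t_1=t_0-2$. The exceptional fibers are the critical circles of the blocks of types (0) and (2), so $\ell=t_0+t_2$ and $t_2\le\ell_2$. Hence
\begin{equation}\label{eq:count}
|f|=2t_0+t_2-2=2\ell-t_2-2\ge 2\ell-\ell_2-2=b(Y)+1 .
\end{equation}

Next we show that equality occurs. By \eqref{eq:sum}, it is enough to treat an irreducible $Y\ne S^3$. Cut out neighborhoods of the exceptional fibers of order greater than two. Decompose the rest of each base orbifold into pairs of pants and at most one annulus with a cone point of order two. This divides $Y$ into pieces of types (0), (1) and (2). They form a tree whose leaves are the solid tori. Choose one leaf to be the maximum and let the function decrease away from it, with one critical circle in each piece. Then $t_2=\ell_2$, and equality holds in \eqref{eq:count}.

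It remains to prove finiteness. By the induction above, a function with $|f|=b(Y)+1$ is either reduced or obtained as in \eqref{eq:sum} from functions with $|f_i|=b(Y_i)+1$.

A reduced function is, after an isotopy, constant on the JSJ tori and on the fibers of the Seifert pieces. So it comes from Morse functions on the base orbifolds with a bounded number of critical points. Normalize the critical values and the values on the JSJ tori by a reparametrization. Then there are finitely many such Morse functions up to diffeomorphisms of the bases that fix the boundaries and the cone points. These diffeomorphisms lift to $Y$.

In the second case, by induction there are finitely many choices for $Y_1$, $Y_2$, $f_1$ and $f_2$. There are also finitely many choices for the two removed blocks and for the order of the critical values. The gluing maps of the sum block match meridians, so up to isotopy there are finitely many of them modulo meridional twists. By Lemma~\ref{lem:blocks}, these twists do not change the equivalence class of $f$.
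\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:energy} and Proposition~\ref{prop:min}, we have $m(Y)=b(Y)+1$. There is only one spin-c structure, and every knot is null-homologous. So Proposition~\ref{prop:double} gives $n(Y,\rho)\le m(Y)+1$ for every $\rho$.

Each function has finitely many orientations, and the diffeomorphisms of $Y$ act on $\Vect(Y)$ with finite orbits. So Proposition~\ref{prop:min} shows that only finitely many classes have $n(Y,\rho)=m(Y)$. Since $\Vect(Y)$ is infinite, we conclude that $n(Y)=m(Y)+1$.
\end{proof}

\subsection{The exceptional classes on Seifert homology spheres}

Let $Y=\Sigma(a_1,\dots,a_k)$, with $k\ge3$ and all $a_i\geq 2$, oriented so that the fibers link positively. Let $W$ generate the circle action, and put
\[
A=\prod_i a_i,\qquad \chi=2-k+\sum_i\frac1{a_i}.
\]
Form the list consisting of $1/a_i$ for each $a_i>2$, of $-1/2$ if some $a_i$ equals $2$, and of $k-2-\ell_2$ copies of $-1$. The sum of this list is $\chi$.

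\begin{proposition}\label{prop:seifert}
We have $n(Y,\rho)=m(Y)$ if and only if $\rho=[W]+Ax(x-\chi)$, where $x$ is the sum of a possibly empty sublist.
\end{proposition}

\begin{proof}
By the proof of Proposition~\ref{prop:min}, we may assume that a function with $m(Y)$ circles is invariant under the action. Then $W$ is a reference field. Give a critical fiber of index $i$ and order $a$ the weight $(-1)^i/a$. By \eqref{eq:count}, these weights form exactly the list above. Let $x$ be the total weight of the reversed circles.

Since $H^1(Y)=H^2(Y)=0$, the equivariant complex line bundle $\xi$ is the product of $Y$ with a character of the circle. So it has a nowhere vanishing section that turns at a constant rate relative to the action, say $c$ times along a regular fiber.

Fibers of orders $a$ and $a'$ have linking number $A/(aa')$. The rational framing that the action gives to a fiber of order $a$ has self-linking number $A/a^2$. The Hessian is invariant under the action, and it reverses the direction of turning exactly at the saddles. So the framing of Lemma~\ref{lem:link} on a fiber of index $i$ has self-linking number $A/a^2+(-1)^ic/a$. Adding all the linking and self-linking numbers gives
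\[
\rho(f)=[W]+(Ax^2+cx).
\]

If every circle is reversed, then $x=\chi$ and $\rho(f)=[-W]$. This class equals $[W]$ because $\xi$ is trivial. We have $\chi\ne0$ because the $a_i$ are pairwise coprime, and it follows that $c=-A\chi$.
\end{proof}

For $\Sigma(2,3,5)$ the list is $1/3$, $1/5$, $-1/2$. So the classes that can be represented with three orbits are $[W]$, $[W]+1$, $[W]+3$ and $[W]+8$.

\subsection{Lens spaces and their connected sums}

We will use the fact that the Heegaard torus of a lens space is unique up to isotopy~\cite{bonahon}.

\begin{proof}[Proof of Theorem~\ref{thm:hopf}(b)]
Let $Y=L(s^2+1,s)$, where $s$ is a large even integer, and let $c_1$ and $c_2$ be the cores of the Heegaard solid tori. Then
\begin{equation}\label{eq:indep}
w_1[c_1]+w_2[c_2]=0\ \text{ and }\ |w_1|,|w_2|<s/2\quad\Longrightarrow\quad w_1=w_2=0 .
\end{equation}
Let $f_0$ be an oriented round function with critical circles $c_1$ and $c_2$. Every class with two orbits comes from an orientation of $f_0$ or $-f_0$. These two functions have a common reference field, tangent to the level tori and positively tangent to the cores. So by Lemma~\ref{lem:link}, the spin-c structures of these eight classes differ from that of $\rho(f_0)$ by $w_1[c_1]+w_2[c_2]$, with $w_i\in\{0,1\}$.

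Now let $|f|=3$. The blocks of $f$ are two solid tori and a block $P$ with two boundary components. If $P$ has type (2), the proof of Lemma~\ref{lem:reduce} shows that the meridian of one solid torus $U$ meets the fiber of $P$ once. Otherwise $P$ is a sum block. Since $Y$ is irreducible, the meridian of one solid torus $U$ then meets the corresponding meridian of $P$ once.

In both cases $V=P\cup U$ is a Heegaard solid torus, so we may assume that $f=\pm f_0$ outside $V$. The twist along the fiber or meridian of $P$ extends over $P$ preserving $f$, and the meridional twist of $U$ also preserves $f$. So up to equivalence, $f|_V$ belongs to a finite list that does not depend on $s$. The meridional twist $\tau$ generates a subgroup of finite index in the mapping class group of $V$. Hence on $V$ an adapted field is homotopic to $\tau^j_*X$, through fields transverse to $\partial V$, where $j\in\Z$ and $X$ belongs to a finite list that does not depend on $s$.

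Consider the framed link of $X$ relative to the field $\partial_\theta$ on $V=S^1\times D^2$, and let $w(X)\in H_1(V)=\Z$ be its class. The fields $\tau_*\partial_\theta$ and $\partial_\theta$ are homotopic through fields tangent to $\partial V$, so $w(\tau^j_*X)=w(X)$. If $w(X)=0$, the framed link is cobordant to a framed unknot in a ball. In that case $\tau_*X$ is homotopic to $X$.

Suppose that $\rho(f)$ has the same spin-c structure as $\rho(f_0)$. The numbers $w(X)$ are bounded independently of $s$, so for large $s$ it follows from \eqref{eq:indep} that $w(X)=0$. Thus $\rho(f)$ does not depend on $j$. We conclude that only finitely many classes in this spin-c structure have $n(Y,\rho)\le3$. The infinitely many remaining ones have $n(Y,\rho)=4$ by part (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}(c)]
Let $p$ be an odd prime, and let $Y_k$ be the connected sum of $k$ copies of $L(p,1)$, with $Y_0=S^3$. For $k\ge1$, the construction \eqref{eq:sum} gives $m(Y_k)\le k+1$. The resulting function has the Heegaard tori of the summands among its regular levels. By Lemma~\ref{lem:birth} and part (a), every class is represented and $n(Y_k)<\infty$.

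The cores of the summands form a basis of $H_1(Y_k)=(\Z/p)^k$. Up to signs and order, this basis is compatible with every connected sum decomposition. Indeed, its cyclic summands are the images of the maximal finite subgroups of $\pi_1(Y_k)$, and the linking form determines each generator up to sign.

We will count Euler classes. On a level torus, the normal bundle of an adapted field is the tangent bundle of the torus, which has a canonical translation-invariant framing. So each block $P$ has a relative Euler class. We regard it as an element of the image $H_P$ of $H_1(P)$ in $H_1(Y_k)$. These elements add up to the Poincar\'e dual of the Euler class of $\rho(f)$.

Let $E_P\subset H_P$ be the set of the at most four relative Euler classes that come from $\pm f$ and the two orientations of the critical circle. For a solid torus, $E_P$ consists of the two orientations of the core. Call the list of pairs $(H_P,E_P)$ the \emph{record} of $f$. By Lemma~\ref{lem:blocks}, each $H_P$ has rank at most four.

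We claim that a round function on $Y_k$ with $N$ circles has $N\ge k+1$, and that such functions have at most
\begin{equation}\label{eq:records}
C_N\,p^{\,c(N-k-1)}
\end{equation}
different records. Here $c$ is an absolute constant and $C_N$ depends only on $N$.

If $N=2$, then $k\le1$, and the claim follows from the uniqueness of the Heegaard torus. If $N\ge3$, then case (iii) of Lemma~\ref{lem:reduce} cannot occur, so we use induction in cases (i) and (ii).

Suppose first that $f$ is split along a sum block $P$. Then the quantity $N-k-1$ is additive. The group $H_P$ is generated by the two cores, which appear in the records of $f_1$ and $f_2$. The elements of $E_P$ are combinations of these cores with universally bounded coefficients, because there are finitely many blocks. So the records of $f_1$ and $f_2$ determine that of $f$ up to a number of choices that depends only on $N$.

In every other case, the total value of $N-k-1$ drops by at least one. At most two blocks are removed, and their groups $H_P$ lie in the sum of at most two groups from the smaller records. Such a sum has rank at most eight. So, up to a factor depending only on $N$, there are at most $p^c$ ways to restore the missing pairs. This proves the claim.

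Each record accounts for at most $4^N$ Euler classes. Since $p$ is odd, all $p^k$ elements of $H^2(Y_k)$ are Euler classes of nowhere vanishing fields. If $n(Y_k)\le k+1+j$, then \eqref{eq:records} gives $p^k\le Cp^{cj}$, where $C$ depends only on $k$ and $j$. This is false when $k>cj$ and $p$ is large. For such $k$ and $p$ we have $n(Y_k)>m(Y_k)+j$.
\end{proof}

\end{document}
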